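\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Central limit theorem for the drift of wreath products]{Central limit theorem for the drift of wreath products in dimension three and higher}
\author{Claude}
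\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the central limit theorem for the word length of random walks on the three-dimensional lamplighter group, for every symmetric step distribution with finite generating support. In dimension $d\ge4$ we show that it holds either for the word length, or for the word length minus the distance from the lamplighter to the origin. For large $d$ both cases occur: the standard switch-walk-switch walk is asymptotically normal, while another symmetric walk on the same Cayley graph has a non-Gaussian limit.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the fluctuations of the distance to the origin for random walks of linear drift on solvable groups. We prove limit theorems for this distance on wreath products over $\Z^d$, $d\ge3$, with a finite lamp group.

Consider a group $G$ with a finite symmetric generating set $S$, the word length $l_S$, and a random walk $(X_n)$ with finitely supported step distribution $\mu$. By Kingman's theorem, $l_S(X_n)/n$ has a constant limit $\ell$. When $\ell>0$, it is a classical problem to decide whether $l_S(X_n)-\ell n$ is asymptotically normal. The answer is positive for free groups \cite{SS}, for hyperbolic groups \cite{Bj,BQ} and for acylindrically hyperbolic groups \cite{MS}. It is negative for some direct products \cite{Bj}.

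The basic amenable groups on which symmetric walks have $\ell>0$ are the lamplighter groups $\Z^d\wr F=(\oplus_{\Z^d}F)\rtimes\Z^d$, where $d\ge3$ and $F$ is finite and non-trivial. This goes back to Kaimanovich and Vershik \cite{KV}, and the Poisson boundary was identified by Lyons and Peres \cite{LP}. For $d\le2$ the drift is sublinear. Erschler and Zheng \cite{EZ} found the limit law of $l_S(X_n)/\sqrt n$ for $d=1$ and proved a law of large numbers for $d=2$. Recently Chaudkhari, Gorski and Silva \cite{CGS} proved a central limit theorem for lamplighter groups with an acylindrically hyperbolic base, using that the walk in the base tracks a geodesic. For $\Z^d\wr F$ with $d\ge3$ we know of no earlier limit law.

Throughout, $S$ is the standard generating set of $G=\Z^d\wr F$. It consists of the moves $\pm e_i$ and all changes of the lamp at the current position. We write $|x|$ for the $\ell^1$ norm and $X_n=(\bar X_n,\Phi_n)$, where $\bar X_n$ is the position and $\Phi_n$ is the lamp configuration. The measure $\mu$ is always \emph{symmetric, with finite support generating $G$}. Our main results are as follows.

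\begin{theorem}\label{three}
Let $G=\Z^3\wr F$ and $\sigma_n^2=\Var l_S(X_n)$. Then $cn\log n\le\sigma_n^2\le Cn\log^4n$ for large $n$, and
\[
\frac{l_S(X_n)-\ell n}{\sigma_n}\Rightarrow N(0,1).
\]
\end{theorem}

In higher dimensions the position of the lamplighter can be visible in the limit. Let $B_1$ be the Gaussian limit of $\bar X_n/\sqrt n$, and let $Z$ be a standard normal variable independent of $B_1$.

\begin{theorem}\label{four}
Let $G=\Z^d\wr F$, $d\ge4$. There is $\kappa\in\{0,1\}$, depending on $\mu$, such that $Y_n=l_S(X_n)-\kappa|\bar X_n|$ and $\sigma_n^2=\Var Y_n$ satisfy $cn\le\sigma_n^2\le Cn\log^2n$ for large $n$, and
\begin{equation}\label{joint}
\Big(\frac{Y_n-\ell n}{\sigma_n},\ \frac{\bar X_n}{\sqrt n}\Big)\Rightarrow(Z,B_1).
\end{equation}
\end{theorem}

The correction term cannot be omitted. Recall that a step of the standard switch-walk-switch (SWS) walk randomises the current lamp, moves to a uniform neighbour and randomises the lamp there.

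\begin{theorem}\label{examples}
There is $d_0$ such that the following holds on $\Z^d\wr(\Z/2\Z)$, $d\ge d_0$.
\begin{enumerate}
\item[(i)] For the SWS walk, $(l_S(X_n)-\ell n)/\sqrt n\Rightarrow\sigma Z$ for some $\sigma>0$.
\item[(ii)] There is a measure $\mu$ for which $(l_S(X_n)-\ell n)/\sqrt n\Rightarrow\sigma Z+|B_1|$ for some $\sigma>0$. This law is not Gaussian.
\end{enumerate}
\end{theorem}

Thus on a fixed Cayley graph the validity of the central limit theorem can depend on the symmetric step distribution.

For the size of the range of a walk on $\Z^d$, Jain and Pruitt \cite{JP} proved a central limit theorem with variance of order $n\log n$ for $d=3$ and $n$ for $d\ge4$. See \cite{LG,AS,AO} for related results on the range. The word length is the value of a travelling salesman problem on a random subset of the range. For independent points in a planar square, Gaussian fluctuations of that problem were recently proved by Su \cite{Su}, by a different method. In general we determine the variance only up to logarithmic factors, and we leave open the following.

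\begin{question}
Is $\sigma_n^2$ always of order $n\log n$ for $d=3$, and of order $n$ for $d\ge4$? Can one take $\kappa=0$ for the SWS walk when $4\le d<d_0$?
\end{question}

\subsection*{Plan of the proof of Theorems \ref{three} and \ref{four}}
As in \cite{LG,MS}, we cut the trajectory into two halves and compare the defect of additivity with the standard deviation. In \cite{MS,CGS} the defect is much smaller than $\sqrt n$. Here it can be of order $\sqrt n$ or more, since an optimal path may pass many times between the two halves.

Our main tool is the uncrossing idea of Erschler and Zheng \cite{EZ}, see also Lalley \cite{La}. The pieces of a path inside a square can be rejoined at a cost proportional to the perimeter, however many pieces there are. In Section \ref{s:unc} we replace the perimeter by a forest which follows, at all scales, the places where two sets come close. This bounds the defect by $\sqrt n$ for $d\ge4$ and by $\sqrt n\log n$ for $d=3$ (Section \ref{s:range}). Neither bound is sufficient by itself.

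Two more ingredients are used. The first is that the range contains no nearly straight chains (Section \ref{s:chain}). The second is a lower bound on the variance (Section \ref{s:var}). We reorder consecutive pieces of the trajectory so that they crowd into a thin tube. Every scale at which this shortens the word length contributes to the variance.

For $d=3$ we show that pieces of the trajectory interact only in pairs, with a strength which changes slowly with the scale. All scales contribute to the variance, and together they dominate the defect (Section \ref{s:three}). For $d\ge4$, either infinitely many scales contribute, or the defect is governed by a parity: the optimal path follows the trajectory an odd or an even number of times. In the even case it needs an additional trip from $0$ to $\bar X_n$ (Section \ref{s:four}). Examples of both parities are given in Section \ref{s:ex}.

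\section{An uncrossing lemma for two arbitrary sets}\label{s:unc}

Constants $c,C>0$ may depend on $d$, $\mu$ and the order $p$ of a moment. A \emph{scale} is one of the numbers $1,2,4,\dots$. For a scale $s$, an \emph{$s$-cube} is a set $Q=sz+[0,s)^d$ with $z\in\Z^d$. Its \emph{corner} is $sz$, and $kQ$ is the concentric cube of side $ks$. In our graphs and paths any two points $x,y\in\Z^d$ may be joined by an edge, of length $|x-y|$. Multiple edges are allowed, and $|\Gamma|$ is the total length of $\Gamma$.

For a finite set $A$, let $L(x,y;A)$ be $\#A$ plus the length of a shortest path from $x$ to $y$ visiting $A$. Then $l_S(x,f)=L(0,x;\operatorname{supp}f)$. For a scale $r$ put
\[
\Lambda_r(A)=\#A+\min\sum_i(|\gamma_i|+r),
\]
where the minimum is over families of paths which together visit $A$. An optimal family has no edge longer than $r$, and the ends of different paths in it are at least $r$ apart. We also view a family as one closed path, which passes repeatedly through an extra point $\infty$ at distance $r/2$ from all points. Both functionals are monotone in $A$. Adding a point at distance $t$ from $A$ increases them by at most $2t+1$.

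The next lemma is the uncrossing and joining procedure of \cite[Section 2]{EZ}, with any connected graph in place of the perimeter. We prove it by the parity argument of Christofides \cite{Ch}, which does not use planarity.

\begin{lemma}[Uncrossing lemma]\label{unc}
Let $\cT$ be a connected graph and let $\gamma_1,\dots,\gamma_k$ be paths with ends in $\cT$. Any two vertices $x,y$ of $\cT$ are joined by a path of length at most $\sum|\gamma_i|+2|\cT|$ which visits all vertices of $\cT$ and of the $\gamma_i$.
\end{lemma}

\begin{proof}
Join in $\cT$ the two ends of each $\gamma_i$, and also $x$ to $y$, and add these paths modulo $2$. Take the resulting edges once, the other edges of $\cT$ twice, and all the $\gamma_i$. This graph is connected and has an Euler path from $x$ to $y$.
\end{proof}

Suppose that $A\cup\{x,y\}$ lies in a connected union of $k$ cubes of side $r$. Take for $\cT$ a graph of length at most $Ckr$ through $x$, $y$ and an $r/2$-net of this union. Attaching to it the ends of an optimal family gives
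\begin{equation}\label{net}
-r\le L(x,y;A)-\Lambda_r(A)\le Ckr .
\end{equation}

Call an $s$-cube a \emph{contact cube} of two sets $A,B$ if it is within distance $4ds$ of both. Let $N_s(A,B)$ be the number of such cubes, and put
\[
\cI_r(A,B)=\sum_{\text{scales }s\le r}sN_s(A,B).
\]
Adding a point to $B$ increases $\cI_r$ by at most $Cr$. The parent of a contact cube is a contact cube. Joining the corner of each contact cube of side less than $r$ to the corner of its parent, we get a forest $\cT_r(A,B)$. It has length at most $d\,\cI_r(A,B)$, it has $N_r(A,B)$ roots, and it contains $A\cap B$.

If $a\in A$, $b\in B$ and $|a-b|\le4dr$, then both $a$ and $b$ are within $|a-b|/2$ of the forest. Indeed, they belong to it if $|a-b|\le4d$. Otherwise $2ds<|a-b|\le4ds$ for some $s\le r$, and we use the corners of their $s$-cubes. To \emph{split} the edge $ab$ means to replace it by these two connections to the forest. Splitting does not increase the length.

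\begin{lemma}\label{split}
Let $A\triangle B\subset H\subset A\cup B$ be finite sets.
\begin{enumerate}
\item[(i)] $\#(A\cap B)\le\Lambda_r(A)+\Lambda_r(B)-\Lambda_r(H)\le C\cI_r(A,B)$.
\item[(ii)] Let $P$ be either $L(x,y;\cdot)$ or $\Lambda_{r'}$ with $r'\ge r$. If $A$ lies within distance $tr$, $t\ge1$, of a point $z\in B\cap H$, then
\[
-Ct^dr\le\Lambda_r(A)+P(B)-P(H)\le C(\cI_r(A,B)+t^dr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (i) is clear. In (ii) it follows from (\ref{net}) and $P(H)\le P(B)+L(z,z;A)$. For the upper bounds, note that $\#A+\#B-\#H\le2N_1(A,B)$. Take an optimal path for $H$, and colour its vertices red if they are in $A$ and blue otherwise.

(i) Join the roots of $\cT_r(A,B)$ to $\infty$ and split all edges between the two colours. Apply Lemma \ref{unc} to the red pieces and to the blue pieces. The two resulting families visit $A$ and $B$, because the forest contains $A\cap B$.

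(ii) Regard the ends of the path, or of the paths of the family, as additional blue vertices. Add them to $B$ when constructing the forest. At most $Ct^d$ of them are not already in $B$, because ends of different paths are at least $r$ apart. Complete the forest to a connected graph $\cT$ containing $z$ and the corners of all $r$-cubes within $(t+4d)r$ of $z$. Then $|\cT|\le C(\cI_r(A,B)+t^dr)$.

Split each edge from a red vertex $a$ to a blue vertex $b$ with $|a-b|\le4dr$. In each longer such edge insert a blue vertex $b'$, on a geodesic and at distance $2dr$ from $a$. Replace $ab'$ by the edges from $a$ and $b'$ to the corners of their $r$-cubes. The length has not increased. The red pieces end in $\cT$, and so do the blue ones, apart from the two ends of the whole path. If there is no red vertex, cut the path at $z$. Now apply Lemma \ref{unc} to each colour.
\end{proof}

\section{First observations about the range and the word length}\label{s:range}

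\subsection{Contact cubes of the range}
Choose $r_0$ so that every step moves the lamplighter and changes lamps only within distance $r_0$. For a set $E$ of steps, let $R_E$ be the $r_0$-neighbourhood of the positions before and after these steps. The set $R=R_{(0,\infty)}$ is called the range. Let $A_E\subset R_E$ be the support of the product, in the order of time, of the lamp changes made at these steps. If $E$ is an interval disjoint from $E'$, then
\[
A_E\triangle A_{E'}\subset A_{E\cup E'}\subset A_E\cup A_{E'}.
\]
Indeed, if two of the elements $f$, $f_1f_2$, $f_1ff_2$ of $F$ are trivial, so is the third.

We use standard facts about $\bar X_n$, see \cite{LL}: the invariance principle, the local limit theorem, and the bounds $\P(\bar X_n=x)\le Cn^{-d/2}$ and $\|\diam R_{(0,n]}\|_p\le C\sqrt n$. Also, $R$ meets a ball of radius $s\ge1$ at distance $t$ with probability at most $C(s/(s+t))^{d-2}$. So for balls $U_1,\dots,U_k$ of radii $s_i\ge1$, the strong Markov property gives
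\begin{equation}\label{visit}
\P(R\text{ meets all }U_i)\le C^k\sum_\pi\prod_{i=1}^k\Big(\frac{s_{\pi(i)}}{s_{\pi(i)}+\dist(U_{\pi(i-1)},U_{\pi(i)})}\Big)^{d-2}.
\end{equation}
Here $\pi$ runs over permutations and $U_{\pi(0)}$ is the starting point.

\begin{lemma}\label{count}
Let $R,R'$ be independent ranges with arbitrary starting points, and fix $N$ cubes of side $s$. The number of these cubes within $10ds$ of $R$ has $L^p$ norm at most $CN^{2/d}$. The number within $10ds$ of both $R$ and $R'$ has $L^p$ norm at most $CN^{1/3}$ if $d=3$, and at most $C\log(2+N)$ if $d\ge4$.
\end{lemma}

\begin{proof}
Expand the moment of integer order $p$ and apply (\ref{visit}). For two ranges use also $2ab\le a^2+b^2$. Now sum over the cubes one at a time. For $k$ ranges, $k=1,2$, each sum is at most $C\sum_{|x|\le CN^{1/d}}(1+|x|)^{k(2-d)}$.
\end{proof}

Let $I,J$ be disjoint intervals of steps of one walk, or intervals of two independent walks, with $\#I\le n$. In the first case, seen from the appropriate end of $I$, they lie in two independent walks. The margin $10ds$ allows for the resulting shift of the grid. Decomposing according to the dyadic size of $\diam R_I/\sqrt n$, we get
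\begin{equation}\label{contact}
\|N_s(R_I,R_J)\|_p\le\begin{cases}C(1+\sqrt n/s),&d=3,\\ C\log(2+\sqrt n/s),&d\ge4.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{Ir}
\|\cI_r(R_I,R_J)\|_p\le Cr\log(2+\sqrt n/r)\qquad\text{for }d\ge4 .
\end{equation}
By (\ref{net}), in all dimensions
\begin{equation}\label{lL}
\|l_S(X_n)-\Lambda_r(A_{(0,n]})\|_p\le Cr(1+\sqrt n/r)^d .
\end{equation}

Define the \emph{defect} $\Theta_{a,b}=l_S(X_a)+l_S(X_a^{-1}X_{a+b})-l_S(X_{a+b})\ge0$. Lemma \ref{split}(i) with $r$ of order $\sqrt n$, where $n=a+b$, gives
\begin{equation}\label{defect}
\|\Theta_{a,b}\|_p\le C\sqrt n\log n\quad(d=3),\qquad\|\Theta_{a,b}\|_p\le C\sqrt n\quad(d\ge4).
\end{equation}
The function
\begin{equation}\label{g}
g(n)=\E l_S(X_n)-\ell n=\sum_{k\ge0}2^{-k-1}\E\Theta_{2^kn,2^kn}
\end{equation}
is non-negative and subadditive, and $g(n)\le C\sqrt n$ for $d\ge4$.

\subsection{Lit lamps}
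\begin{lemma}\label{lit}
We have $\E\#A_{(0,n]}\ge cn$ for large $n$. For all $a\le n$ we have $\E\dist(\bar X_a,A_{(0,n]}\cup\{\bar X_n\})\le C$.
\end{lemma}

\begin{proof}
Products of an even number of steps form a subgroup of index at most $2$. So for some even $k$ the measure $\mu^{*k}$ charges both the identity and a non-trivial element $(0,f)$. Thus each group of $k$ steps is, with some probability $q>0$, a fair coin toss between these two elements. Fix $y_0\in\operatorname{supp}f$. Given everything else, a toss made at $y$ leaves the lamp at $y+y_0$ lit at time $n$ with probability at least $1/2$. The first claim follows by transience.

If $|\bar X_n-\bar X_a|>t$ with $t$ large, then after time $a$ the walk in groups of $k$ steps enters $ct$ well separated shells around $\bar X_a$, of radii at most $t/2$. Considering the group of steps after each first entrance, we see that the distance exceeds $t$ with probability at most $(1-q/2)^{ct}$.
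\end{proof}

\subsection{A criterion for asymptotic normality}
Fix $\kappa\in\{0,1\}$, and put $Y_n=l_S(X_n)-\kappa|\bar X_n|$ and $\sigma_n^2=\Var Y_n$. Let $\Theta^\kappa_n$ be the defect of $Y$ for $a=\lfloor n/2\rfloor$, $b=\lceil n/2\rceil$. It also satisfies (\ref{defect}), and
\begin{equation}\label{sigma}
\big|\sigma_n-(\sigma_a^2+\sigma_b^2)^{1/2}\big|\le\|\Theta^\kappa_n\|_2 .
\end{equation}
By induction this gives the upper bounds on $\sigma_n^2$ in Theorems \ref{three} and \ref{four}.

\begin{lemma}\label{clt}
If $\sigma_n\to\infty$, $\|\Theta^\kappa_n\|_2=o(\sigma_n)$ and $\|\Theta^\kappa_n\|_p=O(\sigma_n)$ for some $p>2$, then (\ref{joint}) holds.
\end{lemma}

\begin{proof}
Since $|\sigma_{n+1}-\sigma_n|\le C$, (\ref{sigma}) gives $\sigma_n\sim\sqrt2\sigma_a\sim\sqrt2\sigma_b$. Put $Z_n=(Y_n-\E Y_n)/\sigma_n$ and halve $k$ times. Then $Z_n$ is a sum of $2^k$ independent terms $(2^{-k/2}+o(1))Z_{n_i}$ and an error. For fixed $k$, the error tends to $0$ in $L^2$ and is bounded in $L^p$. Rosenthal's inequality gives, for large $n$,
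\[
\|Z_n\|_p\le C_k+C2^{-k(1/2-1/p)}\max_i\|Z_{n_i}\|_p .
\]
Taking $k$ large, we see that $\|Z_n\|_p$ is bounded. Now let $k\to\infty$ slowly and apply Lyapunov's theorem to $(Z_n,\bar X_n/\sqrt n)$. The two components are uncorrelated, because inversion preserves $Y_n$ and the law of $X_n$, and changes the sign of $\bar X_n$. Finally, $\sigma_{2^kn}\le(3/2)^k\sigma_n$ for large $n$, so $\E Y_n-\ell n=\sum_{k\ge1}2^{-k}\E\Theta^\kappa_{2^kn}=o(\sigma_n)$.
\end{proof}

\section{An auxiliary fact about chains in the range}\label{s:chain}

In this section $\cR$ is the union of two independent ranges with arbitrary starting points. A \emph{chain} is a path with vertices in $\cR$ and edges of positive length. We show that a discount on short edges does not make chains much cheaper. The idea of exploiting the rarity of straight runs at nested scales is due to Aizenman and Burchard \cite{AB}.

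\begin{proposition}\label{chain}
For $0<\epsilon<1$ and $p\ge1$ there are $\delta\in(0,1]$ and $C$ with the following property. Let $1\le\lambda\le\rho$ and $o\in\Z^d$. With probability at least $1-C(\lambda/\rho)^p$, every chain from a point $x$ to a point $y$ with $|x-o|\le\rho\le|x-y|$ satisfies
\[
\sum_e|e|\min\{1,(|e|/\lambda)^\delta\}\ge(1-\epsilon)|x-y| .
\]
\end{proposition}

\begin{proof}
We use the strictly convex norm $\|v\|=|v|+\frac\epsilon2|v|_2$. Let $\eta>0$ be small, to be chosen later. There is $\theta\in(0,1/2]$ such that
\begin{equation}\label{straight}
\|x-z\|+\|z-y\|\le(1+\theta)\|x-y\|
\end{equation}
implies that $z$ is within $\eta\|x-y\|$ of the segment $[x,y]$. We may assume that $\lambda/(\eta\rho)$ is small.

View a chain as a polygonal curve, and give each edge $e$ the density $\min\{1,(|e|/\lambda)^\delta\}$ with respect to arc length in this norm. For an arc $\gamma$, let $s(\gamma)$ be the distance between its ends, and let $u(\gamma)$ be its mass divided by $s(\gamma)$. A chain $\gamma_0$ violating the statement has $u(\gamma_0)\le1-\epsilon/2$. By summing over dyadic multiples of $\rho$, we may assume $\rho\le s(\gamma_0)\le2\rho$.

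\textbf{Nested arcs.} Call an arc with ends $x,y$ \emph{straight} if all its points $z$ satisfy (\ref{straight}). If $\gamma_j$ is straight, cut it at a point equidistant from its ends. Otherwise cut it at a point where (\ref{straight}) is an equality. Let $\gamma_{j+1}$ be the part with the smaller value of $u$. In the first case $u$ does not increase, and $s$ is multiplied by a factor in $[1/2,3/4]$. In the second case $u$ is divided by at least $1+\theta$, and the factor is in $[\theta/2,2]$. Since $u\ge\lambda^{-\delta}$, we have $s(\gamma_j)\to0$.

Call $\gamma$ \emph{light} if
\[
u(\gamma)\le(1-\epsilon/2)\min\{1,(\eta s(\gamma)/\lambda)^\delta\}.
\]
In a light arc, the edges with $|e|\ge\eta s(\gamma)$ contribute length at most $(1-\epsilon/2)s(\gamma)$. In particular $\eta s(\gamma)>1$. Suppose that the arc is also straight, and project it on its chord by a linear projection of norm one. We find that a fraction at least $\epsilon/2$ of the chord is within $4\eta s(\gamma)$ of $\cR$.

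Let $\gamma_J$ be the first arc which is not light, and put $k=\lfloor\log_2(\rho/s(\gamma_J))\rfloor$. Then $\eta s(\gamma_J)<\lambda$, so $2^{k+1}\ge\eta\rho/\lambda$. The number $k'$ of earlier arcs which are not straight satisfies
\[
(1+\theta)^{-k'}>(\eta s(\gamma_J)/\lambda)^\delta\ge2^{-\delta(k+1)} .
\]
The sequence $s(\gamma_j)$ passes below each of the levels $2^{-i}\rho$, $1\le i<k$. A non-straight arc accounts for at most $1+\log_2(2/\theta)$ of these passages. Choose $\delta$ small in terms of $\theta$. Then $k'\le k$, and for at least $k/2$ values of $i$ there is a straight light arc $\gamma_j$ with $2^{-i}\rho\le s(\gamma_j)<2^{1-i}\rho$. All these arcs contain $\gamma_J$, whose ends are within $C4^k\rho$ of $o$.

\textbf{The union bound.} Constants below do not depend on $\eta$. Put $b=2d+1$, and let $a$ be a large integer depending on $\epsilon$ and $d$. Keep $h=\lfloor k/2a\rfloor$ of our values of $i$, all congruent modulo $a$. There are at most $C^k$ ways to specify them, together with a point $z$ within $2^{-k}\rho$ of an end of $\gamma_J$. There are then at most $(C/\eta)^{2dh}$ ways to specify the ends of the chords with precision $\eta2^{-i}\rho$.

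Fix these data and choose $b$ independent uniform points on each specified chord. If $\cR$ is as described above, then with probability at least $(\epsilon/4)^{bh}$ the following holds at every level $i$. The $b$ points are within $C\eta2^{-i}\rho$ of $\cR$, and at distance at least $c2^{-i}\rho$ from each other and from $z$. As $a$ is large, any two chosen points of levels $i\le i'$ are then at distance at least $c2^{-i-1}\rho$.

Apply (\ref{visit}) to any $M$ of the balls of radii $C\eta2^{-i}\rho$ around such points. A passage from level $i$ to level $i'$ contributes at most
\[
C\eta\min\{1,2^{i-i'}\}=C\eta\,2^{(i-i')/2}\,2^{-|i-i'|/2}.
\]
The factors $2^{(i-i')/2}$ telescope and the factors $2^{-|i-i'|/2}$ are summable. So one range meets the $M$ balls with probability at most $M2^{k/2}(C\eta)^{M-1}$. Hence $\cR$ meets all $bh$ balls with probability at most $C^k\eta^{bh-2}$. By Fubini's theorem and the union bound, a violating chain with given $k$ exists with probability at most $C^k\eta^{h-2}$. For small $\eta$ this is at most $C_\eta2^{-pk}$. It remains to sum over $k$.
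\end{proof}

In dimension three, cutting the range along the faces of an $s$-cube gives a bound of order $s\log s$ for $\cI_s$. There are better cuts.

\begin{corollary}\label{cut}
Let $d=3$. For each $s$-cube $Q$ there is a random set $\Omega_Q$ with $\cR\cap Q\subset\Omega_Q\subset\cR\cap3Q$ such that $\chi(Q)=1+s^{-1}\cI_s(\Omega_Q,\cR\setminus\Omega_Q)$ satisfies $\|\chi(Q)\|_p\le C$ for every $p$.
\end{corollary}

\begin{proof}
Let $\Omega_Q$ minimise $\cI_s$. Take $\delta$ from Proposition \ref{chain} for $\epsilon=1/2$ and the exponent $2p+1$. For $y\in\cR$ let $f(y)$ be the infimum of $\sum(|e|/s)^{1+\delta}$ over chains from $Q$ to $y$. Put $\tau=\min\{1,\inf_{y\notin3Q}f(y)\}$. Always $\tau\ge s^{-\delta}$, and $\P(\tau<\frac12(\lambda/s)^\delta)\le C(\lambda/s)^{2p+1}$ for $1\le\lambda\le s$. Hence $\|1/\tau\|_{2p}\le C$.

The sets $\{f\le t\}$, $0\le t<\tau$, are candidates for $\Omega_Q$. A given $s'$-cube is a contact cube of such a set and its complement in $\cR$ only for $t$ in an interval of length $C(s'/s)^{1+\delta}$. By Lemma \ref{count}, the number of $s'$-cubes concerned has $L^{2p}$ norm at most $C(s/s')^2$. Averaging over $t$ gives $\|\chi(Q)\|_p\le1+C\sum_{s'\le s}(s'/s)^\delta$.
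\end{proof}

\section{Lower bounds for the variance}\label{s:var}

Let $K\ge4$ and $m$ be powers of $4$, and put $M=Km$. Cut a walk of $M$ steps into $K$ \emph{pieces} of $m$ steps, with displacements $v_1,\dots,v_K\in\Z^d$. The Steinitz lemma \cite{GS} states that vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $d$. So the pieces can be reordered, by a rule depending only on $(v_i)$, in such a way that each starts within $2d\max|v_i|$ of the segment $[0,\bar X_M]$. Let $\tilde X_M$ be their product in the new order.

For an interval $I=(a,a+M]\subset(0,n]$ with $M\mid a$, put $I^c=(0,n]\setminus I$ and $P(H)=L(0,\bar X_n;H\cup\{\bar X_a\})$. Define
\begin{equation}\label{EM}
\cE_M=\sup_{I,n}\E\big[\Lambda_{\sqrt M}(A_I)+P(A_{I^c})-P(A_{(0,n]})\big].
\end{equation}
For $d\ge4$ we have $\cE_M\le C\sqrt M$, by Lemma \ref{split}(ii) and (\ref{Ir}).

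\begin{lemma}\label{rearr}
There is a constant $C_0$, independent of $K$, such that the numbers
\[
\cG_K(m)=\ell M-\E l_S(\tilde X_M)-\cE_M-C_0\sqrt M
\]
satisfy $\Var l_S(X_n)\ge c_Kn\sum_m\cG_K(m)_+^2/m$. The sum is over powers of $4$ with $Km\le n$.
\end{lemma}

\begin{proof}
Let $X_n^I$ be obtained from $X_n$ by reordering the pieces of $I$, and let $\tilde A_I$ be the set that replaces $A_I$. The rest of the trajectory does not move, and $\tilde A_I$ lies within $C\diam R_I$ of $\bar X_a$. By Lemmas \ref{split}(ii) and \ref{lit},
\begin{align*}
\E l_S(X^I_n)&\le\E P(A_{I^c})+\E\Lambda_{\sqrt M}(\tilde A_I)+C\sqrt M,\\
\E l_S(X_n)&\ge\E P(A_{I^c})+\E\Lambda_{\sqrt M}(A_I)-\cE_M-C .
\end{align*}
By (\ref{net}), (\ref{lL}) and $g\ge0$, we get $\E l_S(X_n)-\E l_S(X_n^I)\ge\cG_K(m)$.

The law of the reordered steps has a density $h_I\le K!$, which is a function of the displacements of the pieces of $I$. Put $\xi_I=1-h_I$, so that $\E[l_S(X_n)\xi_I]\ge\cG_K(m)$. Reordering preserves the total displacement. Hence $\xi_I$ has conditional mean zero given $(\bar X_{jM})_{j\ge0}$, and is orthogonal to every $\xi_{I'}$ with pieces of duration $m'\ge M$. For the same $m$ and different $I$ these variables are independent. Divide the values of $m$ into $\log_4K$ geometric progressions of ratio $K$, and apply Bessel's inequality to each.
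\end{proof}

The next bound uses lazy steps, an idea taken from \cite{MS}.

\begin{lemma}\label{linear}
For $d\ge4$ and either value of $\kappa$, we have $\Var Y_n\ge cn$ for large $n$.
\end{lemma}

\begin{proof}
We may assume that $n$ is even. Replace each of the $n/2$ pairs of steps by the identity, independently with probability $T/\sqrt n$. Since $\mu^{*2}(id)>0$, the new law has a density of $L^2$ norm at most $C_T$. Since $|\E Y_k-\ell k|\le C\sqrt k$ for all $k$, the mean of $Y_n$ decreases by at least $(\ell T-C)\sqrt n$. Take $T$ large and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The three-dimensional case and proof of Theorem \ref{three}}\label{s:three}

Throughout this section $d=3$. We write $O(r)$ for a random variable whose $L^p$ norm is at most $Cr$ for every $p$, and $O_K(r)$ if $C$ also depends on $K$. The \emph{interaction} of disjoint sets of steps is
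\[
\Psi_r(E,E')=\Lambda_r(A_E)+\Lambda_r(A_{E'})-\Lambda_r(A_{E\cup E'}).
\]
It is non-negative if $E$ is an interval, and it vanishes if $\dist(R_E,R_{E'})>r$. We write $\Psi_r^W$ when the three sets are intersected with $W\subset\Z^3$. We also use this notation for two independent walks with arbitrary starting points, counting the steps of the second after those of the first.

\subsection{Pieces interact in pairs}
\begin{lemma}\label{triple}
Let $E_1,E_2,E_3$ be disjoint sets of steps of one walk, or of two independent walks of duration at most $Kr^2$. Assume that $E_1$ is an interval of length at most $Kr^2$, and that $E_2,E_3$ are unions of at most two intervals. Then
\[
\sup_W\big|\Psi^W_r(E_1,E_2\cup E_3)-\Psi^W_r(E_1,E_2)-\Psi^W_r(E_1,E_3)\big|=O_K(r).
\]
\end{lemma}

\begin{proof}
In the case of one walk, move the origin to the start of $E_1$. In both cases all our sets then lie in a union $\cR$ of two independent ranges, and we may assume $W\subset\cR$. For $J\subset\{1,2,3\}$ put $E_J=\bigcup_{j\in J}E_j$. For a finite set $V$ put
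\[
\Delta(W,V)=\sum_J(-1)^{\#J}\Lambda_r\big((A_{E_J}\cap W)\cup V\big).
\]
We have to bound $\Delta(W,\emptyset)$. Such an alternating sum vanishes, for any scale in place of $r$, if $W$ misses one of the sets $R_{E_j}$ or if $W\subset V$.

Let $\Omega$ be the union of the sets $\Omega_Q$ over the $r$-cubes meeting $R_{E_1}$. It contains $R_{E_1}$ and lies within $Cr$ of it. By Corollary \ref{cut} and the moment bounds on $\diam R_{E_1}$,
\begin{equation}\label{Omega}
\cI_r(\Omega,\cR\setminus\Omega)\le r\sum_Q\chi(Q)=O_K(r).
\end{equation}
By Lemma \ref{split}(i), replacing $W$ by $W\cap\Omega$ changes $\Delta$ by $O_K(r)$. Let $\cQ_r$ be the family of $r$-cubes meeting $\Omega$. Put their corners in $V$, which again costs $O_K(r)$.

We now treat $s=r/2,r/4,\dots,1$ in turn. Suppose that $W$ is covered by $\cQ_{2s}$. Add to $V$ the corners of all children of cubes in $\cQ_{2s}$, at a cost of at most $Cs$ each. Let $\cQ_s$ consist of those children $Q$ for which $3Q$ meets all three sets $R_{E_j}$. For each other child $Q$ in turn, remove $\Omega_Q$ from $W$. Since $V\subset s\Z^3$ contains the corner of $Q$, Lemma \ref{split}(ii) at scale $s$ applies. It shows that the term indexed by $J$ decreases by $\Lambda_s(A_{E_J}\cap W\cap\Omega_Q)$, up to an error $Cs\chi(Q)$. The alternating sum of these quantities is zero. After all removals $W$ is covered by $\cQ_s$.

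At the end $W\subset V$. Therefore
\[
\sup_W|\Delta(W,\emptyset)|\le O_K(r)+C\sum_{s<r}s\,\#\cQ_{2s}\,\chi_s ,
\]
where $\chi_s$ is the maximum of $\chi$ over the $s$-cubes covered by $\cQ_r$. Since $\chi$ has all moments, $\|\chi_s\|_p\le C_K(r/s)^{1/6}$.

To bound $\#\cQ_s$, choose one interval from each $E_j$. After reversing time if necessary, one of the first two has length at most $Kr^2$. By (\ref{contact}), the number $N$ of contact cubes of these two has $\|N\|_p\le C_Kr/s$. Condition on the past at the start of the third interval and apply Lemma \ref{count} to these $N$ cubes. We get $\|\#\cQ_s\|_p\le C_K(r/s)^{2/3}$. Finally, $\sum_{s<r}s(r/s)^{5/6}\le Cr$.
\end{proof}

\subsection{The strength of the interaction}
From now on $m=r^2$ is a large power of $4$. Let $\mathbb L\subset\Z^3$ be the subgroup, of index at most $2$, generated by the support of $\bar X_2$. Take two independent walks of $m$ steps, started at $0$ and $x$, and denote their interaction $\Psi_r$ by $\psi_m(x)$. The same steps are used for all $x$. Put
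\[
\Sigma_m=\sum_{x\in\mathbb L}\psi_m(x),\qquad\beta_m=m^{-2}\,\E\Sigma_m .
\]

\begin{lemma}\label{beta}
For large $m$ the following bounds hold.
\begin{enumerate}
\item[(i)] $\beta_m\ge c$ and $|\beta_{4m}-\beta_m|\le C$.
\item[(ii)] $\|\Sigma_m\|_2\le C\beta_mm^2$ and $\sum_{x\in\mathbb L}\E\psi_m(x)^2\le C\beta_m^2m^{5/2}$.
\item[(iii)] $\|\Theta_{a,b}\|_2\le C\beta_mr$ for $a,b\le m$, and $g(m)\le C\beta_mr$.
\item[(iv)] $\cE_m\le C\beta_mr$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{split}(i), $\psi_m(x)$ is at least the number of lamps lit by both walks. The sum of these numbers over $\mathbb L$ has mean at least $\frac12(\E\#A_{(0,m]})^2\ge cm^2$.

Cut each of two walks of $Km$ steps into $K$ pieces. By Lemma \ref{triple}, and by (\ref{net}) to change the scale,
\begin{equation}\label{expand}
\psi_{Km}(x)=\sum_{i,j\le K}\psi^{ij}(x+y_{ij})+e(x),\qquad\|e(x)\|_2\le C_Kr(1+|x|/r)^{-4}.
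\end{equation}
Here $\psi^{ij}$ is the copy of $\psi_m$ built from the steps of pieces $i$ and $j$, and $x+y_{ij}$ is the relative position of their starting points. The decay in $x$ holds because $e(x)=0$ unless the two ranges come within $\sqrt{Km}$ of each other. Summing over $x\in\mathbb L$ with $K=4$ and taking expectations completes (i).

By (i), a sequence with $x_{Km}\le\frac12x_m+C_K\beta_m$ for some fixed $K$ is bounded by a constant times $\beta_m$. We use this three times.

(ii) Put $a_m=m^{-2}\|\Sigma_m\|_2$ and $b_m^2=m^{-5/2}\sum_x\E\psi_m(x)^2$. The sums $\Sigma^{ij}=\sum_x\psi^{ij}(x)$ and $\Sigma^{i'j'}$ are independent unless $i=i'$ or $j=j'$. So (\ref{expand}) gives $a_{Km}\le\beta_m+\sqrt{2/K}\,a_m+C_K$, and $a_m\le C\beta_m$.

Next consider $\sum_x\E[\psi^{ij}(x+y_{ij})\psi^{i'j'}(x+y_{i'j'})]$, and put $k=\max\{|i-i'|,|j-j'|\}$. For $k\le1$ this sum is at most $m^{5/2}b_m^2$. For $k\ge2$ the difference $y_{ij}-y_{i'j'}$ contains $(k-1)m$ steps which are independent of everything else involved. The sum is then at most
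\[
C(km)^{-3/2}\,\E[\Sigma^{ij}\Sigma^{i'j'}]\le Ck^{-3/2}m^{5/2}a_m^2 .
\]
Summing over the indices gives $b_{Km}\le Ca_m+3K^{-1/4}b_m+C_K$, and $b_m\le C\beta_m$.

(iii) Extend the walk to negative times and put $I_j=(jm,(j+1)m]$. For $|j|\ge2$ the steps between $I_0$ and $I_j$ give, in the same way,
\begin{equation}\label{far}
\E\Psi_r(I_0,I_j)\le C|j|^{-3/2}\beta_mr,\qquad\|\Psi_r(I_0,I_j)\|_2\le C\beta_mr .
\end{equation}
Put $u_m=r^{-1}\|\Psi_r(I_0,I_1)\|_2$. If we cut two adjacent intervals into four pieces each, only one of the sixteen pairs is adjacent. So Lemma \ref{triple} gives $u_{4m}\le\frac12u_m+C\beta_m$, and (\ref{far}) holds also for $|j|=1$. By Lemma \ref{triple} and positivity, passing to subintervals increases an interaction by at most $O(r)$. Now (iii) follows from (\ref{lL}), (\ref{g}) and (i).

(iv) Take $I$ and $P$ as in (\ref{EM}), with $M=m$, and construct $\Omega$ for $E_1=I$. By Lemma \ref{split}(ii) and (\ref{Omega}),
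\[
P(H)=P(H\setminus\Omega)+\Lambda_r(H\cap\Omega)+O(r)
\]
for $H=A_{I^c}$ and for $H=A_{(0,n]}$. These two sets agree outside $\Omega$. So the random variable in (\ref{EM}) equals $\Psi_r^\Omega(I,I^c)+O(r)$.

Cut $I^c$ at the multiples of $m$ into intervals $J_1,J_2,\dots$, listed by increasing distance from $I$, and add them one at a time. Adding $J_j$ changes $\Psi^\Omega_r$ only if $R_{J_j}$ meets $\Omega$, which has probability at most $Cj^{-3/2}$. In that case the change is $\Psi_r(I,J_j)+O(r)$, by Lemma \ref{triple}, Lemma \ref{split}(i) and (\ref{Omega}). By H\"older's inequality the errors contribute at most $Cr\sum_jj^{-9/8}$ to the mean. The main terms contribute at most $C\beta_mr$ by (\ref{far}), since at most one $J_j$ is shorter than $m$.
\end{proof}

\subsection{Every scale contributes to the variance}
\begin{lemma}\label{gain}
There are $K_1,K_2$ such that $\max\{\cG_{K_1}(m),\cG_{K_2}(m)\}\ge c\beta_mr$ for all large $m$.
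\end{lemma}

\begin{proof}
Let $D$ be the sum of the word lengths of the $K$ pieces, minus $l_S(\tilde X_{Km})$. By Lemma \ref{beta},
\[
\cG_K(m)=\E D-Kg(m)-\cE_{Km}-C_0\sqrt{Km}\ge\E D-CK\beta_mr .
\]
Let $A_i$ be the set of lamps lit by piece $i$, and let $U_i$ be the second quarter of that piece, both in their positions after reordering. Recall that the reordered steps have density at most $K!$. By Lemma \ref{triple}, (\ref{lL}) and positivity of interactions,
\begin{equation}\label{D1}
\E D\ge\sum_{i<j}\E\Psi_{r/2}(U_i,U_j)-C_Kr .
\end{equation}
Concatenating optimal paths gives $D\ge\sum\#A_i-\#\bigcup A_i$. Triple intersections were bounded at the end of the proof of Lemma \ref{triple}. So Bonferroni's inequality gives
\begin{equation}\label{D2}
\E D\ge\sum_{i<j}\E\#(A_i\cap A_j)-C_Kr^{2/3}.
\end{equation}

Fix a large constant $T$. Let $\mathcal D$ be the event that both ranges in the definition of $\Sigma_{m/4}$ have diameter at most $Tr$. By Lemma \ref{beta}(ii), $\E[\Sigma_{m/4};\mathcal D]\ge c\beta_mm^2$. Call two pieces \emph{close} if both have displacement at most $Tr$, and after reordering they start in the same $r$-cube.

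Condition on $v_1,\dots,v_K$, which leaves the pieces independent. Suppose that $|v_i|\le Tr$, and consider the position of $U_i$ relative to the start of its piece, together with the steps of $U_i$. By the local limit theorem, their joint law dominates $cr^{-3}$ times the product of two measures. The first is counting measure on $\{x\in\mathbb L:|x|\le10Tr\}$. The second is the law of $m/4$ steps, restricted to ranges of diameter at most $Tr$. On $\mathcal D$ the function $\psi_{m/4}$ vanishes for $|x|>3Tr$. Hence for a close pair the conditional mean of $\Psi_{r/2}(U_i,U_j)$ is at least
\[
cr^{-3}\,\E[\Sigma_{m/4};\mathcal D]\ge c\beta_mr .
\]
The same argument shows that the conditional mean of the number of lamps lit by both $U_i$ and $U_j$ is at least $cr$. Such a lamp is in $A_i\cap A_j$ unless it lies in the range of a third quarter, and these exceptions contribute at most $C_Kr^{2/3}$ to the mean.

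Let $K$ be large. With probability at least $1/2$, half of the $v_i$ satisfy $|v_i|\le Tr$, while $\max|v_i|\le K^{1/30}r$ and $|\sum v_i|\le K^{3/5}r$. The pieces then start in at most $CK^{2/3}$ cubes of side $r$, so there are at least $cK^{4/3}$ close pairs. Thus (\ref{D1}) and (\ref{D2}) give
\[
\cG_K(m)\ge(cK^{4/3}-CK)\beta_mr-C_Kr,\qquad\cG_K(m)\ge(cK^{4/3}-CK\beta_m)r-C_Kr^{2/3}.
\]
Choose $K_1$ with $cK_1^{4/3}-CK_1\ge2$. The first bound suffices if $\beta_m\ge C_{K_1}$. For the other $m$, use the second bound with a sufficiently large $K_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $m^*$ be the largest power of $4$ with $\max\{K_1,K_2\}m^*\le n$, and put $\beta=\beta_{m^*}$. By Lemma \ref{beta}(i), $\beta_{m^*/4^i}\ge\max\{c,\beta-Ci\}$ as long as $m^*/4^i$ is large. So Lemmas \ref{rearr} and \ref{gain} give
\[
\sigma_n^2\ge cn\max\{\log n,\beta^3\}\ge cn\beta^2(\log n)^{1/3}.
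\]
By Lemma \ref{beta}(iii) and (\ref{defect}),
\[
\|\Theta^0_n\|_2\le C\sigma_n(\log n)^{-1/6},\qquad\|\Theta^0_n\|_4\le C\sigma_n(\log n)^{1/2}.
\]
H\"older's inequality gives $\|\Theta^0_n\|_{16/7}\le\|\Theta^0_n\|_2^{3/4}\|\Theta^0_n\|_4^{1/4}\le C\sigma_n$, and Lemma \ref{clt} applies.
\end{proof}

\section{Higher dimensions and proof of Theorem \ref{four}}\label{s:four}

Throughout this section $d\ge4$. Write $\Lambda_r(n)=\Lambda_r(A_{(0,n]})$. By subadditivity, $\E\Lambda_r(n)/n$ has a limit $\ell_r\le\ell$. Summing defects as in (\ref{g}) and using (\ref{Ir}), we get
\begin{equation}\label{lr}
\ell_rn\le\E\Lambda_r(n)\le\ell_rn+Cr\log(2+\sqrt n/r).
\end{equation}

\subsection{Two cases with no correction term}\label{ss:two}
Suppose first that $\limsup r(\ell-\ell_r)>0$. By (\ref{lr}) there is a power $T$ of $4$ such that $\E\Lambda_r(m)\le\ell m-r$ for infinitely many $r$, where $m=Tr^2$. Reorder $K$ pieces of $m$ steps, and let $\varrho$ be the largest diameter of their ranges. The new range is covered by a connected union of
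\[
k\le C(1+\varrho/r)^d(1+|\bar X_{Km}|/r)
\]
cubes of side $r$, and $\E k\le C_TK^{2/3}$. By (\ref{net}),
\[
\E l_S(\tilde X_{Km})\le K(\ell m-r)+C_TK^{2/3}r .
\]
So for a large fixed $K$ we have $\cG_K(m)\ge\sqrt{m/T}$ for infinitely many $m$. By Lemma \ref{rearr}, $\Var l_S(X_n)/n\to\infty$. By (\ref{defect}), Lemma \ref{clt} applies with $\kappa=0$.

Suppose next that $g(n)=o(\sqrt n)$. Then $\Theta^0_n/\sqrt n$ is non-negative, has mean tending to $0$, and is bounded in $L^4$. So it tends to $0$ in $L^2$. By Lemma \ref{linear}, Lemma \ref{clt} again applies with $\kappa=0$.

It remains to consider the case
\begin{equation}\label{case}
r(\ell-\ell_r)\to0,\qquad\limsup g(n)/\sqrt n>0 .
\end{equation}

\subsection{Removing blocks shatters the range}
Start the walk at time $-m$, keeping $\bar X_0=0$. For $i\ge0$, \emph{block} $i$ is the interval $((i-1)m,im]$. Denote its range by $R_i$, its set of lit lamps by $A_i$, and its final position by $z_i$. Given $\eta>0$, call block $i$ \emph{isolated} if $\dist(R_i,R_j)>\eta\sqrt m$ whenever $|j-i|\ge2$. We use that in dimension $d\ge4$ Brownian motion has no double points, and that independent Brownian motions from different points do not meet \cite{DEK}.

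Suppose that each block $i\ge1$ is \emph{marked} with probability at least $q_0>0$, by a rule depending only on the steps of blocks $i-1,i,i+1$. A marked isolated block is a \emph{wall}. Link two blocks which are not walls if their ranges are within $\eta\sqrt m$, and call the connected components \emph{clusters}. The diameter of a cluster is that of the union of its ranges.

\begin{lemma}\label{cluster}
Let $\eta$ be sufficiently small in terms of $q_0$, and let $0<\alpha<1$. The probability that one of the blocks $1,\dots,K$ belongs to a cluster of diameter greater than $K^\alpha\sqrt m$ tends to $0$ as $K\to\infty$, uniformly in large $m$.
\end{lemma}

\begin{proof}
Place the grid at the starting point $o$ of the walk, and let $\rho$ be a scale comparable to a large multiple of $\sqrt m$. Call a $\rho$-cube $Q$ \emph{bad} if one of the following occurs.
\begin{enumerate}
\item[(a)] The walk passes from the $r_0$-neighbourhood of $Q$ to the complement of $3Q$, or back, during a time interval which contains no marked block together with both its neighbours.
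\item[(b)] Two positions in $5Q$, at times differing by at least $m$, are within $2\eta\sqrt m$.
\end{enumerate}
Suppose that a cluster meets a cube $Q$ which is not bad, and $o\notin3Q$. Follow the walk from $Q$ forwards and backwards until it leaves $3Q$. We find a marked block in each direction. These two blocks and all blocks between them are isolated, so the cluster lies in $5Q$. Thus a large cluster meets only bad cubes, except near $o$.

We use dyadic trees of cubes as in R\'ath \cite{Ra}. Put $\rho_k=16^kC_1\rho$, where $C_1$ is a large power of $2$. A set \emph{crosses} a cube $Q$ if it meets $Q$ and the complement of $3Q$. A cluster which crosses a $\rho_{k+1}$-cube $Q$ also crosses two $\rho_k$-cubes whose triples lie in $3Q$ and are at least $\rho_k$ apart. Iterating, a large cluster which crosses a given $\rho_k$-cube $Q_0$ with $o\notin5Q_0$ yields a family of $2^k$ bad $\rho$-cubes. There are at most $C_2^{2^k}$ possible families, where $C_2$ depends only on $C_1$ and $d$. Seen from any member, the others form groups of $2^j$ cubes at distance at least $\rho_j$, $0\le j<k$.

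Fix a family. An \emph{excursion} at a member $Q$ lasts from an entrance to $7Q$ until the walk is at distance $\rho_0/2$ from $Q$. If $C_1$ is large, each excursion is followed by another with conditional probability at most $1/2$. So there are more than $N2^k$ excursions with probability at most $2^{-N2^k}$.

Given $q>0$, we can choose $\rho/\sqrt m$ large and then $\eta$ small so that the following holds for large $m$. With conditional probability at least $1-q$ given the past, an excursion contains no instance of (a) or (b), and the $2\eta\sqrt m$-neighbourhood of its part in $5Q$ is hit by a new excursion, from any starting point, with probability at most $q$. Indeed, for large $T$ it is likely that the excursion lasts at most $T\rho^2$ steps and that each passage as in (a) takes at least $\rho^2/T$ steps. This makes (a) unlikely once $\rho^2/m$ is large. The other two claims follow from the invariance principle, compactness of the set of rescaled starting points, and the facts about Brownian motion recalled above.

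Call an excursion \emph{exceptional} if it is among the first $2N$ at its cube, and it either fails these properties or hits the above neighbourhood of an earlier excursion at that cube which had them. This has conditional probability at most $(2N+1)q$. If all members are bad and there are at most $N2^k$ excursions, then at least $2^{k-1}$ excursions are exceptional. So a large cluster crosses $Q_0$ with probability at most
\[
C_2^{2^k}\Big(2^{-N2^k}+2^{N2^k}\big((2N+1)q\big)^{2^{k-1}}\Big)\le2^{-2^k},
\]
if we choose $N$ large and then $q$ small. Take $16^k$ of order $K^{\alpha/2}$ and sum over the cubes $Q_0$ within $2K\sqrt m$ of $o$. This suffices, because with probability tending to $1$ the blocks $1,\dots,K$ stay within $K\sqrt m$ of $o$.
\end{proof}

\subsection{The remaining case}
Assume (\ref{case}). Choose scales $r=r(n)$ with $r=o(\sqrt n)$ and $n(\ell-\ell_r)=o(\sqrt n)$. By (\ref{lr}), $\E\Lambda_r(n)=\ell n+o(\sqrt n)$. By monotonicity in $r$, two such choices give values of $\Lambda_r(n)$ which differ by $o(\sqrt n)$ in $L^1$. Put
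\[
D_n=l_S(X_n)-\Lambda_r(n),\qquad\text{so that }\ \E D_n=g(n)+o(\sqrt n).
\]
The variables $D_n/\sqrt n$ are uniformly integrable. Indeed, take $r'$ of order $\epsilon\sqrt n$. Then $(l_S(X_n)-\Lambda_{r'}(n))/\sqrt n$ is bounded in $L^2$ by (\ref{lL}). The remaining part $\Lambda_{r'}(n)-\Lambda_r(n)$ is non-negative, with mean at most $C\epsilon\log(1/\epsilon)\sqrt n$ for small $\epsilon$ and large $n$.

\begin{proposition}\label{even}
Under (\ref{case}), $(D_n-|\bar X_n|)/\sqrt n\to0$ in $L^1$.
\end{proposition}

\begin{proof}
Let $n=Km$ and $r=r(m)$, where $K$ and $m$ are now arbitrary integers. We let $m\to\infty$ with $K$ fixed, and terms $o(\sqrt m)$ are understood in $L^1$.

Take an optimal path for $X_n$. Assign its ends to blocks $0$ and $K+1$, and each lit lamp to a block $i\in[1,K]$ such that $A_i$ contains it. Let $V_i$ be the set of vertices assigned to block $i$. Edges between different $V_i$ are \emph{cross edges}. For $1\le i\le K$ put
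\[
x_i=\#V_i+\sum_{e\text{ inside }V_i}|e|+\frac12\sum_{e\text{ cross, at }V_i}|e|-\Lambda_r(A_i),\qquad D^*=l_S(X_n)-\sum_{i=1}^K\Lambda_r(A_i).
\]
Split the cross edges at $V_i$ of length at most $r$, using $\cT_r(R_i,\bigcup_{j\ne i}R_j)$, and replace the longer ones by edges to $\infty$. The forest contains $A_i\setminus V_i$. As in Lemma \ref{split}(i), and by (\ref{Ir}), we get
\begin{equation}\label{excess}
x_i\ge\frac12\sum_{e\text{ cross, at }V_i}(|e|-r)_+-o(\sqrt m).
\end{equation}
Hence
\begin{equation}\label{budget}
\sum_i(x_i)_+\le D^*+o(\sqrt m),\qquad\sum_{e\text{ cross}}(|e|-r)_+\le D^*+o(\sqrt m).
\end{equation}
Also $\E D^*=g(n)+o(\sqrt m)\le C\sqrt n$.

\textbf{Parity of a block.} Take $\epsilon>0$, a scale $s$, and $\eta>0$ with $\eta\sqrt m\le s$. Let $B^\pm$ be the set of points of $R_i$ within $\eta\sqrt m$ of $R_{i\pm1}$. Call block $i$ \emph{neat} if $B^-$ lies within $s$ of $z_{i-1}$, if $B^+$ lies within $s$ of $z_i$, and if
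\[
s+\cI_s(R_i,R_{i-1}\cup R_{i+1})\le\epsilon\sqrt m .
\]
Choose $s$ comparable to a small multiple of $\sqrt m$, and then $\eta$ small. Then for large $m$ a block is neat and isolated with probability as close to $1$ as we wish. This follows from (\ref{Ir}), the invariance principle and the absence of double points, with (\ref{visit}) for distant blocks.

Call block $i\in[1,K]$ \emph{calm} if it is neat and isolated and $x_i\le\eta\sqrt m/4$. By (\ref{excess}), with probability tending to $1$ all cross edges at calm blocks have length at most $\eta\sqrt m$. We work on this event. The cross edges at a calm block $i$ lead to $V_{i-1}$ or $V_{i+1}$. The numbers of edges of these two kinds have the same parity, which we call the parity of the block.

Split these edges using $\cT_s(B^\pm,R_{i\pm1})$, and join the roots of the two forests to $z_{i-1}$ and $z_i$ respectively. We get two trees of length at most $C\epsilon\sqrt m$, which cover $A_i\setminus V_i$. If the block is odd, some piece of the path joins the two trees. Correcting parities in each tree as in Lemma \ref{unc} then gives a path from $z_{i-1}$ to $z_i$ through $A_i$. If the block is even, the same holds after adding the edge $z_{i-1}z_i$. Thus $D^{(i)}=L(z_{i-1},z_i;A_i)-\Lambda_r(A_i)$, which has the law of $D_m$, satisfies
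\begin{equation}\label{parity}
D^{(i)}\le\begin{cases}C_3\epsilon\sqrt m&\text{for a calm odd block},\\ C_3\epsilon\sqrt m+|z_i-z_{i-1}|&\text{for a calm even block}.\end{cases}
\end{equation}

\textbf{The upper bound.} By (\ref{budget}), the expected fraction of blocks with $x_i>\eta\sqrt m/4$ is at most $C/(\eta\sqrt K)$. Taking $K$ large, we deduce from (\ref{parity}) that
\begin{equation}\label{upper}
(D_m-|\bar X_m|)_+/\sqrt m\to0\quad\text{in probability}.
\end{equation}

\textbf{The lower bound.} Choose $\epsilon_0>0$ so that the set $\mathcal M=\{m:g(m)\ge\epsilon_0\sqrt m\}$ is infinite and $\E|\bar X_m|\ge2\epsilon_0\sqrt m$ for large $m$. Let $m\in\mathcal M$ be large. By uniform integrability, $\P(D_m>\epsilon_0\sqrt m/2)\ge2q_0$ for some fixed $q_0>0$. Take $\epsilon=\epsilon_0/(2C_3)$, and mark the neat blocks with $D^{(i)}>\epsilon_0\sqrt m/2$. Choose $s$ and $\eta$ so that a block is marked with probability at least $q_0$ and Lemma \ref{cluster} applies. By (\ref{parity}), every calm wall is even.

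Contract each $V_i$ to a point and delete the calm walls. This preserves the parities of the remaining degrees, so only $V_0$ and $V_{K+1}$ have odd degree. Hence they are joined by a simple path of cross edges which avoids the calm walls. Call an edge \emph{long} if it is longer than $\eta\sqrt m$. By (\ref{budget}), this path contains at most $CD^*/(\eta\sqrt m)+1$ long edges and walls from $[1,K]$, with probability tending to $1$. Between them it stays in one cluster.

Fix $\epsilon'>0$, take $\delta$ from Proposition \ref{chain} for $\epsilon'$ and $p=1$, and put $\alpha=\delta/10$. For large $K$, with probability close to $1$, all blocks and clusters concerned have diameter at most $K^\alpha\sqrt m$. We then obtain a chain from $0$ to $\bar X_n$. It consists of the long edges and of at most $C_\eta(D^*/\sqrt m+1)$ other edges, each of length at most $K^\alpha\sqrt m$. By (\ref{budget}), the long edges have total length at most $D^*+o(\sqrt m)$.

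Apply Proposition \ref{chain} with $\lambda=K^{1/4}\sqrt m$ and $\rho=\epsilon'\sqrt n$. Each of the other edges contributes at most $K^{-\delta/20}\sqrt m$. So for large $K$, and then large $m\in\mathcal M$,
\[
\P\big((1-\epsilon')|\bar X_n|\le(1+\epsilon')D^*+2\epsilon'\sqrt n\big)\ge1-\epsilon' .
\]
Since $D^*\ge-o(\sqrt m)$, this gives $g(Km)\ge\E|\bar X_{Km}|-C\sqrt{\epsilon'Km}$.

\textbf{End of the proof.} By subadditivity, $g(n)\ge g(Km)-C\sqrt m$ for $(K-1)m\le n\le Km$. Hence for each $0<\gamma\le\epsilon_0$ there is $K_0\ge2$ such that
\[
g(n)\ge\E|\bar X_n|-\gamma\sqrt n\qquad\text{for }K_0m\le n\le K_0^2m,
\]
whenever $m\in\mathcal M$ is large. In particular $K_0m\in\mathcal M$, and by induction the inequality holds for all large $n$. Thus $\E D_n\ge\E|\bar X_n|-o(\sqrt n)$. Together with (\ref{upper}) and uniform integrability, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
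By Subsection \ref{ss:two} we may assume (\ref{case}). Take $\kappa=1$. By Proposition \ref{even}, $Y_n=\Lambda_r(n)+o(\sqrt n)$ in $L^1$, and we may use the same $r$ for the two halves of the trajectory. By Lemma \ref{split}(i) and (\ref{Ir}), $\Theta^1_n/\sqrt n\to0$ in $L^1$. It is bounded in $L^4$, so it tends to $0$ in $L^2$. Lemmas \ref{linear} and \ref{clt} complete the proof.
\end{proof}

\section{Two examples and proof of Theorem \ref{examples}}\label{s:ex}

Let $F=\Z/2\Z$. We choose a small $\epsilon>0$, then a large integer $M$, and then a large $d$. We treat two walks together. Each is divided into blocks, and block $i$ leads from $z_{i-1}$ to $z_i$. It changes a set of lamps $A_i$ lying on a path $H_i$ of diameter at most $M$ through these two points.

For the \emph{SWS walk}, a block consists of $M$ steps and $H_i$ is their trajectory. Put $h=M$.

For the \emph{necklace walk}, a block is one step, and $h=2M$. With probability $1-1/d$ we choose $s_1,\dots,s_M$ independently and uniformly in $\{\pm e_j\}$. We let $H_i$ be the closed path with steps $s_1,\dots,s_M,-s_1,\dots,-s_M$, switch the lamps on its vertex set, and move by $s_1+\dots+s_M$. With probability $1/d$ we make a uniform step from $S$, and $H_i$ is the closed path $z_{i-1},z_i,z_{i-1}$. This measure is finitely supported and generating. It is symmetric, since changing the signs of the $s_j$ gives the inverse element.

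\subsection{Irregular blocks are sparse}
Extend the walk to negative times. Let $E_1(i)$ be the event that one of the following two conditions fails.
\begin{enumerate}
\item[(a)] Blocks $i-1,i,i+1$ are built from $3M$ unit vectors with distinct coordinates.
\item[(b)] The points of $A_i\cup\{z_{i-1},z_i\}$ cut $H_i$ into arcs of length at most $\sqrt M$.
\end{enumerate}
Put $\phi(u)=u^{1/3}/2$. For $u\ge2$, let $E_u(i)$ be the event that $H_i$ is at distance less than $M\phi(u)$ from $H_{i-u}$ or $H_{i+u}$. For suitable $M$ and all large $d$,
\begin{equation}\label{rare}
\P(E_u(i))\le\epsilon u^{-300}\qquad\text{for all }u\ge1 .
\end{equation}
Indeed, for large $M$ condition (b) is likely given (a). Next, the map $e_j\mapsto e_{j\bmod2000}$ does not increase distances. It sends simple random walk to a walk on $\Z^{2000}$ which is elliptic uniformly in $d$. This gives $\P(E_u(i))\le C_Mu^{-2000/6}$, and so (\ref{rare}) for $u\ge u_0(M,\epsilon)$. For $u<u_0$, all coordinates involved are distinct with probability tending to $1$ as $d\to\infty$. In that case the distances are at least $(u-1)M$.

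Put $w(i)=\sum_uu\mathbf 1_{E_u(i)}$, and call block $i$ \emph{regular} if $w(i)=0$. For $\cA=\{i_1<\dots<i_k\}$ put $w(\cA)=\sum_jw(i_j)$ and $\phi(\cA)=\sum_j\phi(i_{j+1}-i_j)$. Since $\phi$ is subadditive, $\phi(\cA)$ is monotone in $\cA$. It is at most the sum of $\phi(|i-i'|)$ over the edges of any spanning tree of $\cA$. Indeed, for each $u$ such a tree has at least as many edges of length $\ge u$ as $\cA$ has gaps of length $\ge u$.

\begin{lemma}\label{sparse}
With probability at least $1-CN^{-4}$, every $\cA\subset[1,N]$ satisfies $w(\cA)\le10^{-4}\phi(\cA)+N^{1/10}$.
\end{lemma}

\begin{proof}
Fix $u$ and a residue class modulo $2u+1$. Within this class the events $E_u(i)$ are independent. Put $t=c\epsilon^{-1/3}u^{100}$, with an absolute constant $c$ such that $e\epsilon u^{-300}\sum_{j\ge1}e^{-\phi(j)/t}\le1/2$. Sum $\exp(\#\mathcal B-\phi(\mathcal B)/t)$ over the subsets $\mathcal B\subset[1,N]$ of the class on which all $E_u(i)$ occur. The mean of this sum is at most $CN$. So with probability at least $1-N^{-6}$, all such sets satisfy $\#\mathcal B\le\phi(\mathcal B)/t+C\log N$.

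By (\ref{rare}), with probability at least $1-CN^{-4}$ no event with $u>N^{1/50}$ occurs. Multiply the last bound by $u$, and sum over the classes and over $u\le N^{1/50}$. For small $\epsilon$ and large $N$ this gives the claim.
\end{proof}

\subsection{Repairing a family of paths}
Let $n$ be the number of steps in $N$ blocks, and put $A=A_{(0,n]}$. Put $L_n^*=l_S(X_n)$ for the SWS walk, and $L_n^*=L(0,0;A)$ for the necklace walk.

\begin{lemma}\label{repair}
Let $N$ be large and $r\ge N^{1/5}$. On the event of Lemma \ref{sparse} we have $|L_n^*-\Lambda_r(A)|\le2r$. For the necklace walk we also have $l_S(X_n)\ge L_n^*+|\bar X_n|/32-r$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a family of $k\ge1$ paths visiting $A$, with vertices in $A\cup\{0,\bar X_n\}$. Assign each vertex to a block $i\in[1,N]$ such that $H_i$ contains it, giving $0$ to block $1$ and $\bar X_n$ to block $N$. An edge between blocks whose indices differ by at least $2$ is a \emph{bridge}. Consider an edge between blocks $i$ and $i+1$, one of which is regular. By (a), we can route it through $z_i$ without changing its length. We give each half to its own block.

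For a regular block $i$, let $\Gamma_i$ consist of the edges and halves belonging to it. Let $k_i$ be the number of ends of bridges and ends of paths in this block. By (a), $H_i$ is an isometrically embedded segment or cycle, so the edges of $\Gamma_i$ can be drawn along it. Together with $A_i\cup\{z_{i-1},z_i\}$ they form at most $k_i+2$ components. By (b),
\[
|\Gamma_i|\ge h-(k_i+2)\sqrt M .
\]
If $k_i=0$, the numbers of edges to the two neighbouring blocks have the same parity. The \emph{correct} parity is odd for the SWS walk and even for the necklace walk. Suppose that the parity is wrong. Then the whole segment, or one half of the cycle, is covered with even multiplicities, and in the second case the other half is covered with odd ones. Hence $|\Gamma_i|\ge h+M-4\sqrt M\ge h+M/2$.

Call block $i$ \emph{quiet} if $1<i<N$, it is regular, $k_i=0$ and its parity is correct. Link the other blocks when they are consecutive or joined by a bridge. Let $\cA_1,\cA_2,\dots$ be the components which contain block $1$, block $N$ or an end of a path. There are at most $2k+2$ of them. Let $\cA$ be their union, let $a=\#\cA$, and let $b$ be the total length of their bridges.

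\textbf{Replacing the edges.} Remove all edges and halves lying within or between the blocks of $\cA$. A bridge at a regular block has length at least $M/2$. Credit a quarter of each bridge to each of its ends. Then each regular block of $\cA$, with at most $2k+2$ exceptions, accounts for length at least $h+M/16$. So the removed length is at least
\[
b/2+(h+M/16)a-3M(w(\cA)+2k+2).
\]
Insert the paths $H_i$, $i\in\cA$, of total length at most $ha$. The new graph visits $A$, and each of its components contains one of these $H_i$. Every block adjacent to $\cA$ is quiet. Hence the degrees have the parities of a path from $0$ to $\bar X_n$ for the SWS walk, and of a closed path for the necklace walk.

\textbf{Restoring connectivity.} Add a provisional edge from $H_i$ to $H_{i'}$ for each two successive elements $i<i'$ of each $\cA_j$. Add at most $2k+1$ more, to link the sets $\cA_j$. Now remove these $a-1$ edges one at a time.

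Suppose that removing the edge for $i<i'$ disconnects the graph. Go along the trajectory from $z_i$ to $z_{i'-1}$, listing these two points and the lit lamps of regular blocks on the way. Two successive points of the list lie in different components. Join them by a double edge. Their distance is at most $2\sqrt M$, plus $M$ for each block between them. These blocks form an interval of irregular blocks, which has length at most $2N^{1/10}$ by Lemma \ref{sparse}. If $i,i'\in\cA_j$, we add this interval to $\cA_j$.

Denote the enlarged sets by $\cA_j'$, and put $W=\sum_jw(\cA_j')\ge w(\cA)$. The double edges have total length at most $4\sqrt Ma+2MW+CkN^{1/10}$. We have $\phi(\cA_j')\le2\phi(\cA_j)+w(\cA_j')$. A bridge $e$ between blocks $i$ and $i'$ satisfies $\phi(|i-i'|)\le|e|/M+\min\{w(i),w(i')\}$. Using spanning trees, we get $\sum_j\phi(\cA_j)\le a+b/M+W$. So Lemma \ref{sparse} gives
\[
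W\le4\cdot10^{-4}(a+b/M)+CkN^{1/10}.
\]

Altogether, for large $M$, an Euler path of the final graph shows that
\[
L_n^*\le\#A+|\Gamma|-(Ma+b)/32+CkN^{1/10}.
\]
Taking $\Gamma$ optimal for $\Lambda_r(A)$, or $\Gamma=\{0\}$ if $A$ is empty, proves the first claim. For the second, take an optimal path from $0$ to $\bar X_n\ne0$. Quiet blocks are now even, so by parity blocks $1$ and $N$ lie in the same component $\cA_j$. Hence $Ma+b\ge|\bar X_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By Lemmas \ref{sparse} and \ref{repair}, $\|L_n^*-\Lambda_r(n)\|_2\le Cr$ whenever $r\ge n^{1/5}$. An incomplete last block does not affect this bound. By Lemma \ref{split}(i) and (\ref{Ir}), the defect of $L^*$ for any $a,b$ has $L^2$ norm at most $C(a+b)^{1/4}$. As in (\ref{g}) and (\ref{sigma}), it follows that $\E L_n^*=\ell n+O(n^{1/4})$, and that $v_n=\Var L_n^*$ satisfies
\[
v_n\le Cn,\qquad|v_{a+b}-v_a-v_b|\le C(a+b)^{3/4}.
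\]
By Hammersley's theorem on nearly subadditive sequences \cite{Ha}, the last inequality implies that $v_n/n$ has a limit $\sigma^2$.

For the SWS walk we have $g(n)=o(\sqrt n)$. So (\ref{joint}) holds with $\kappa=0$ by Subsection \ref{ss:two}, and $\sigma>0$ by Lemma \ref{linear}.

For the necklace walk, (\ref{lr}) with $n=r^5$ gives $\ell-\ell_r\le Cr^{-15/4}$, and Lemma \ref{repair} gives $g(n)\ge c\sqrt n$ for large $n$. Thus (\ref{case}) holds, and (\ref{joint}) holds with $\kappa=1$. In Proposition \ref{even} we may take $r(n)$ of order $n^{1/5}$, so $(Y_n-L_n^*)/\sqrt n\to0$ in $L^1$. Since $|Y_n-L_n^*|\le2|\bar X_n|$, this also holds in $L^2$. Hence $\sigma_n^2/n\to\sigma^2$, and $\sigma>0$ by Lemma \ref{linear}. The limit of $(l_S(X_n)-\ell n)/\sqrt n$ is therefore $\sigma Z+|B_1|$. It is not Gaussian by Cram\'er's theorem, because the summands are independent and $|B_1|$ is not Gaussian.
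\end{proof}

\end{document}
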